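# Efimovian expansion of the one-dimensional Bose gas at finite interaction strength: bound clusters and restored discrete scale invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ one-dimensional bosons with contact interactions in a harmonic trap whose frequency decreases as $1/t$, in the regime where a scale-invariant gas expands log-periodically. For every $N$, every finite coupling of either sign, and every initial state, we prove that the wave function approaches an exactly log-periodic evolution. For attractive interactions the limit is a superposition of ideal gases of bound clusters, in which clusters of equal size act as identical fermions. For states of finite energy we determine the leading correction, of order $t^{-1/2}$, and show that the mean square radius regains the scale-invariant period with relative error $O(t^{-1/4})$. Exactly one initial state of the relative motion stays fully bound. At strong attraction this is not the trap ground state, whose breakup probability we calculate.

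## I. Introduction

Changing the confinement of a cold gas is a direct way to probe its symmetries. Deng *et al.* [1] observed that a scale-invariant Fermi gas in a trap with frequency $\omega(t)=\Omega t_0/t$ expands through a geometric sequence of plateaus. This behavior is known as Efimovian expansion.

Gharashi and Blume [2] asked what remains of it when the coupling constant $g$ supplies a length scale. They solved the problem numerically for two atoms in one dimension. For $g>0$ they argued, by dropping the contact from the equation for the cloud size at late times, that the scale-invariant period is recovered, and they proposed that this extends to larger systems. For $g<0$ they found that the relative size levels off at the size of the free dimer.

Later work solved the Tonks–Girardeau limit exactly [3]. Finite couplings have been treated perturbatively or hydrodynamically near a scale-invariant point [4], and with an adiabatic approximation for the contact [5]. Rigorous scattering theory has been developed for weaker traps, which produce no oscillations [6]. For attractive bosons, trap opening has been studied in mean-field theory [7], and cluster formation by generalized hydrodynamics [8].

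None of these works determines the long-time state of the attractive $N$-body system. There the contact does not decay, and the trap, which breaks integrability, can form and destroy clusters. Does the cluster content settle? Can the released binding energy spoil the expansion law? Is the plateau of Ref. [2] permanent?

This paper answers these questions. The proof also covers $g>0$, and so establishes the proposal of Ref. [2] for one-dimensional bosons. The main new ingredient is an analysis of the trap in the Bethe basis, which shows that its matrix elements between different cluster configurations are bounded and confined to collisions.

Section II introduces the model and its Bethe representation. Section III states and proves the results, and Sec. IV concludes.

## II. System Hamiltonian and theoretical background

### A. General considerations

In units $\hbar=m=t_0=1$, the Hamiltonian for $t\ge1$ is $H+\kappa K/t^2$, with

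$$
H=-\frac12\sum_j\partial_{x_j}^2+g\sum_{i<j}\delta(x_i-x_j),\qquad K=\frac12\sum_jx_j^2=\frac N2R^2 .
$$

Here $R$ is the hyperradius and $\kappa=(\Omega t_0)^2$ is the quantity $1/\lambda$ of Ref. [2]. We assume $N\ge2$, $g\ne0$ and $\kappa>1/4$, and set $s_0=\sqrt{4\kappa-1}$.

Bosonic wave functions are identified with functions on the sector $x_1<\dots<x_N$. The propagator from time $1$ is $U(t)$. A state has *finite energy* if its kinetic energy and $\langle K\rangle$ are finite, as is true for all eigenstates of the initial trap. Constants $C$ depend only on $N$, $g$ and $\kappa$.

With $D=\frac12\sum_j(x_jp_j+p_jx_j)$, the relations

$$
i[H,K]=D,\qquad i[K,D]=-2K \tag{1}
$$

hold for every $g$.

### B. Scale-invariant reference system

A *channel* is a partition $\mathbf n=(n_1,\dots,n_\ell)$ of $N$. For $g<0$ all partitions are allowed, and for $g>0$ only $(1,\dots,1)$. Cluster $a$ has mass $n_a$, position $X_a$, momentum $P_a$ and velocity $v_a=P_a/n_a$.

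Let $\mathfrak h_{\mathbf n}$ consist of the functions in $L^2(\mathbb R^\ell)$ that are antisymmetric in clusters of equal size. On $\mathfrak h=\bigoplus_{\mathbf n}\mathfrak h_{\mathbf n}$ define

$$
E=-\frac{g^2}{24}\sum_a(n_a^3-n_a),\quad T=\sum_a\frac{P_a^2}{2n_a},\quad K_0=\sum_a\frac{n_aX_a^2}2,\quad D_0=\sum_a\frac{X_aP_a+P_aX_a}2 .
$$

The ideal cluster gas has the Hamiltonian $E+T+\kappa K_0/t^2$. The usual scaling transformation solves it:

$$
U_0(t)=e^{-iEt}M(t)e^{-iH_*\ln t},\qquad H_*=T+\tfrac14s_0^2K_0, \tag{2}
$$

where $(M(t)h)(X)=t^{-\ell/4}e^{iK_0/2t}h(X/\sqrt t)$. Since $e^{-2\pi iH_*/s_0}$ equals $(-i)^\ell$ times the reflection $X\to-X$, this evolution is log-periodic with scale factor $e^{2\pi/s_0}$.

The associated Lewis–Riesenfeld invariant [9] is

$$
I_0(t)=U_0(t)H_*U_0(t)^{-1}=tT-\tfrac12D_0+\kappa K_0/t .
$$

From $|\langle D_0\rangle|\le2\sqrt{\langle T\rangle\langle K_0\rangle}$, $\kappa>1/4$ and $H_*\ge s_0/4$ we obtain

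$$
\|f\|^2+t\langle T\rangle+\langle K_0\rangle/t\le C\langle I_0(t)\rangle . \tag{3}
$$

### C. Interactions with finite $g$

The eigenfunctions of $H$ are [10]

$$
\Phi=\sum_{\sigma\in S_N}\prod_{i<j}\Big(1-\frac{ig}{q_{\sigma j}-q_{\sigma i}}\Big)e^{i\sum_jq_{\sigma j}x_j}. \tag{4}
$$

In channel $\mathbf n$ the rapidities form strings $q_{a,r}=k_a-ig\,[r-(n_a+1)/2]$, with $r=1,\dots,n_a$. For $a<b$ and $k=k_b-k_a$, put

$$
w_{ab}=\Big[\frac{4k^2+g^2(n_a-n_b)^2}{4k^2+g^2(n_a+n_b)^2}\Big]^{1/2}.
$$

When $n_a=n_b$ we take the analytic branch $k/\sqrt{k^2+g^2n_a^2}$.

Write $f(X)=\int d\mu(k)\,e^{i\sum n_ak_aX_a}\hat f(k)$, with $d\mu=\prod_a(n_a\,dk_a/2\pi)$. For $f\in\mathfrak h_{\mathbf n}$ define

$$
(Jf)(x)=c_{\mathbf n}\int d\mu(k)\prod_{a<b}w_{ab}\;\Phi(k,x)\hat f(k),\qquad c_{\mathbf n}=\frac{|g|^{(N-\ell)/2}}{\prod_an_a\prod_j\sqrt{m_j!}},
$$

where $m_j$ is the number of clusters of size $j$. We use the following known theorem [11–13].

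**Completeness and orthogonality of Bethe states.** *The map $J$ is unitary from $\mathfrak h$ onto the $N$-boson Hilbert space, and $HJ=J(E+T)$.*

The eigenfunctions in Sec. 2 and Theorem 2 of Ref. [12] differ from ours by a $k$-dependent phase and the normalization of the measure.

## III. $N$-particle results

### A. Main theorem

For a pair of clusters let $\mu=|n_a-n_b|/2$ and $m=\min(n_a,n_b)$, and define

$$
\theta_{ab}(k)=\sum_{j=0}^{m-1}\Big[\frac{g(\mu+j+1)}{k^2+g^2(\mu+j+1)^2}+\frac{g(\mu+j)}{k^2+g^2(\mu+j)^2}\Big], \tag{5}
$$

omitting the second fraction when $\mu+j=0$. The numbers $\gamma_{ab}=g\,\theta_{ab}(0)$ are positive. Set

$$
\Lambda(t)=e^{iH_*\ln t}\sum_{a<b}\gamma_{ab}|X_a-X_b|\;e^{-iH_*\ln t}.
$$

**Theorem.** *(a) The operators $\mathcal W_t=U_0(t)^{-1}J^\dagger U(t)$ converge strongly to a unitary operator $\mathcal W$. Thus, for every initial state $\psi$ and $f_+=\mathcal W\psi$,*

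$$
\|U(t)\psi-JU_0(t)f_+\|\to0 .
$$

*(b) If $\psi$ has finite energy, then $\langle f_+,H_*f_+\rangle<\infty$ and*

$$
\mathcal W_t\psi=f_+-\frac{i\kappa}{g}\int_t^\infty\frac{ds}{s^{3/2}}\,\Lambda(s)f_++o(t^{-1/2}). \tag{6}
$$

*The norm in (a) is then $O(t^{-1/2})$. It is of exactly this order unless $f_+$ lies entirely in the one-cluster channel $(N)$.*

*(c) For such $\psi$, define $\alpha,\beta,\varphi$ by $\langle e^{-iH_*\tau}f_+,K_0e^{-iH_*\tau}f_+\rangle=\alpha+\beta\cos(s_0\tau+\varphi)$. Then*

$$
\langle K\rangle(t)=t\big[\alpha+\beta\cos(s_0\ln t+\varphi)+O(t^{-1/4})\big], \tag{7}
$$

*and $d\langle K\rangle/dt$ equals the derivative of the leading term up to $O(t^{-1/4})$.*

In particular, the probability of each cluster configuration converges. The ratio $\langle R^2\rangle(e^{2\pi/s_0}t)/\langle R^2\rangle(t)$ tends to $e^{2\pi/s_0}$. The smallest value of $d\langle K\rangle/dt$ within a period tends to $\alpha-|\beta|\sqrt{1+s_0^2}$, which accounts for the saturation of the minimal slope seen in Ref. [2].

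### B. The trap in the Bethe representation

A term of Eq. (4) vanishes unless the index $r$ increases with position along each string. We call the surviving permutations *shuffles*. Let $X_a^\sigma$ be the mean of the coordinates that the shuffle $\sigma$ assigns to string $a$. Its exponential factor is

$$
e_\sigma=e^{i\sum_an_ak_aX_a^\sigma}\exp\Big[-\frac{|g|}2\sum_a\sum_{i<j\in a}(x_j-x_i)\Big].
$$

Cut the sequence $x_1,\dots,x_N$ at each gap that no string spans. This groups the strings into an ordered list $\mathcal B$ of *blocks*, which we call the type of $\sigma$. We use the following notation.

- $a\sim b$ means that the strings $a\ne b$ share a block, and $a\prec b$ that the block of $a$ lies to the left of that of $b$.
- $Y_a$ is the center of the block containing $a$, and $u$ denotes the coordinates relative to the block centers.
- $\rho$ is the sum of the block diameters.

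Every gap inside a block is spanned by a string, so $|e_\sigma|\le e^{-|g|\rho/2}$ for real $k$.

Collecting shuffles by type gives $J=\sum_{\mathcal B}J_{\mathcal B}$, with kernels

$$
J_{\mathcal B}(k,x)=c_{\mathbf n}\prod_{a\prec b}s_{ab}(k_b-k_a)\prod_{B\in\mathcal B}\Gamma_B(k,x). \tag{8}
$$

Here $\Gamma_B$ is the sum over the uncut shuffles of the strings in $B$, multiplied by the factors $w_{ab}$ within $B$. The Bethe amplitudes between two strings in different blocks telescope to

$$
s_{ab}(k)=w_{ab}\prod_{j=0}^{m-1}\frac{k-ig(\mu+j+1)}{k+ig(\mu+j)} .
$$

This function has modulus one for real $k$, is bounded and holomorphic in a strip, and satisfies $s_{ab}'=i\theta_{ab}s_{ab}$.

Individual terms of $\Gamma_B$ can have poles at $k_a=k_b$, but $\Gamma_B$ is holomorphic in the tube $|\mathrm{Im}\,k_a|<|g|/8$. To see this, note that $\Phi\prod_{i<j}(q_j-q_i)$ is entire and antisymmetric in the rapidities, so $\Phi$ is entire. Apply Eq. (8) to the strings of $B$ alone. It expresses $\Gamma_B$ as a holomorphic function minus terms with smaller blocks, and the claim follows by induction.

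Let $\Delta(k)=\prod_{a<b,\,a\sim b}(k_a-k_b)/(k_a-k_b+ig)$. We call a kernel $A(k,x)$ *admissible of type* $\mathcal B$ if two conditions hold:

1. It is holomorphic in some tube $|\mathrm{Im}\,k_a|<\epsilon_0$.
2. It is a finite sum of terms $b(k)\Delta(k)^{-j}p(u)\,e_\sigma$, where $b$ is bounded and holomorphic in the tube, $j\ge0$, $p$ is a polynomial, and $\sigma$ has type $\mathcal B$.

Such a kernel acts by $Af=\int d\mu\,A\hat f$. Each $J_{\mathcal B}$ is admissible.

An admissible kernel has the form $A=e^{i\sum n_ak_aY_a}\tilde A(k,u)$. Multiplying $\tilde A$ by a polynomial in $u$, or differentiating it in $k$, preserves admissibility, possibly in a smaller tube. Finally, put

$$
d(X)=\sum_{a<b,\,a\sim b}|X_a-X_b|+\sum_{a\prec b}(X_a-X_b)_+ .
$$

**Lemma 1.** *If $A$ is admissible and $\epsilon>0$ is small, then*

$$
\|e^{\epsilon\rho}Af\|\le C\|e^{-\epsilon d}f\|. \tag{9}
$$

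*If $a\prec b$ lie in adjacent blocks, separated by the gap $z=x_{j+1}-x_j$, then also*

$$
\|e^{-\epsilon z}Af\|\le C\|e^{-\epsilon d-\epsilon|X_a-X_b|}f\|. \tag{10}
$$

*Proof.* Let

$$
F=\sum_{a<b,\,a\sim b}\alpha_{ab}|X_a-X_b|+2\sum_{a\prec b}(X_a-X_b)_+,\qquad 2\le\alpha_{ab}\le3 .
$$

For Eq. (10), add $(X_b-X_a)_+$ for the given pair. Then $F\ge d$ in the first case and $F\ge d+|X_a-X_b|$ in the second.

For each ordering $\pi$ of the $X_a$, the function $F$ agrees with a linear function $F_\pi$. Write $\epsilon F_\pi=\sum_an_a\eta_aX_a$. For $a\sim b$ the difference $\eta_a-\eta_b$ depends nontrivially on $\alpha_{ab}$. We can therefore choose the $\alpha_{ab}$ so that all these differences are nonzero for all $\pi$.

By density and a smooth partition of unity, we may assume that $f$ is smooth, with compact support within unit distance of one ordering region. There $|F-F_\pi|\le C$. Set $h=e^{-\epsilon F_\pi}f$, so that $\hat h(k)=\hat f(k-i\eta)$.

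For fixed $x$, the kernel is holomorphic and becomes bounded after multiplication by a power of $\Delta$. By Cauchy's estimates it is itself bounded in a smaller tube. We may thus shift the contour to $k-i\eta$, where each term separately has a bounded coefficient $\zeta(k)$. The modulus of its contribution to $Af(x)$ is at most

$$
|p(u)|\,e^{-|g|\rho/2}\,e^{\epsilon F_\pi(X^\sigma)}\,\big|[\zeta(v)h](X^\sigma)\big| .
$$

We have $|X_a^\sigma-X_b^\sigma|\le\rho$ for $a\sim b$, and $X_a^\sigma\le X_b^\sigma$ for $a\prec b$. Hence $F_\pi(X^\sigma)\le C\rho$ in the first case and $F_\pi(X^\sigma)\le C\rho+z$ in the second. After including the weight on the left of Eq. (9) or (10), the term is bounded by $Ce^{-|g|\rho/4}|[\zeta(v)h](X^\sigma)|$.

Change variables from $x$ to $X^\sigma$ and the internal string coordinates $\xi$, which obey $|\xi|\le C\rho$. Plancherel's theorem in $X^\sigma$, followed by integration over $\xi$, bounds the norm by $C\|h\|\le C\|e^{-\epsilon F}f\|$. ∎

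**Lemma 2.** *The following hold on Schwartz functions.*

*(i) For admissible $A$, $\|(KA-AK_0)f\|\le C\|(1+|X|)f\|$.*

*(ii) $KJ=J(K_0+L)+\sum_{\mathcal B}Q_{\mathcal B}$, where*

$$
L=-\sum_{a<b}\theta_{ab}(v_a-v_b)\,|X_a-X_b| . \tag{11}
$$

*Each $Q_{\mathcal B}$ is a finite sum of operators $A\chi(X)$, with $A$ admissible of type $\mathcal B$ and $|\chi|\le C(1+d)$. By Lemma 1 it is bounded.*

*(iii) $DJ=JD_0+J'$, where $J'=\sum_{\mathcal B}J'_{\mathcal B}$ and the kernels $J_{\mathcal B}'=-ig\,\partial_gJ_{\mathcal B}$ are admissible.*

*Proof.* Let $A_a$ be obtained from $A$ by replacing $\tilde A$ with $i\partial_{k_a}\tilde A$. Integration by parts gives $Y_aA=AX_a+A_a/n_a$. Since $K=\frac12\sum_an_aY_a^2+\frac12|u|^2$,

$$
KA-AK_0=\sum_aA_aX_a+\sum_a\frac{(A_a)_a}{2n_a}+\frac12|u|^2A .
$$

Together with Lemma 1, this proves (i).

For (ii), take $A=J_{\mathcal B}$. Only the first sum needs attention, and its derivatives act on the factors of Eq. (8).

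Once the plane wave of its center is removed, $\Gamma_B$ depends only on differences of the $k_a$ in $B$. Its derivatives with respect to these variables therefore sum to zero. In the corresponding terms we may replace $X_a$ by $X_a-X_{a_0}$ for a fixed $a_0\in B$, which is bounded by $d$.

Differentiating $s_{ab}$ gives $-J_{\mathcal B}\,\theta_{ab}(v_b-v_a)(X_b-X_a)$. Here $X_b-X_a$ differs from $|X_a-X_b|$ by at most $2d$. The pairs $a\sim b$ can be added to the sum as well, because for them $|X_a-X_b|\le d$. Since $\theta_{ab}$ is even and symmetric in $a$ and $b$, the result is the same operator $L$ for every $\mathcal B$.

For (iii), the kernel of $DJ_{\mathcal B}-J_{\mathcal B}D_0$ is

$$
-i\big[x\cdot\partial_x-k\cdot\partial_k+(N-\ell)/2\big]J_{\mathcal B}.
$$

It is holomorphic in $k$, and by dimensional analysis it equals $-ig\partial_gJ_{\mathcal B}$. The operator $g\partial_g$ produces a linear polynomial in $u$ when it acts on $e_\sigma$. Acting on a Bethe factor or on $w_{ab}$, it produces a coefficient of the allowed form. ∎

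The operator $L$ is the Wigner time delay [14] of the clusters, expressed as a displacement. For $g\to+\infty$ it reduces to $-g^{-1}\sum_{a<b}|X_a-X_b|$, as expected for hard rods of length $-2/g$.

Define $\hat K=J^\dagger KJ$, $Z=\hat K-K_0$ and $G=J^\dagger J'$. By Lemma 2, $Z-L$ and $G$ are bounded, and

$$
\|Zf\|\le C\|(1+|X|)f\|,\qquad J^\dagger DJ=D_0+G. \tag{12}
$$

In particular, $G$ is self-adjoint. The next lemma shows that the terms which break scale invariance or change the cluster content are small when the clusters move slowly.

**Lemma 3.** *For $f$ in the domain of $H_*$,*

$$
|\langle i[\hat K,E]\rangle|+|\langle G\rangle|\le C\|f\|^{3/2}\|T^{1/2}f\|^{1/2}, \tag{13}
$$

$$
|\langle i[\hat K,G]\rangle|\le C\|f\|\,\|(1+|X|)f\|. \tag{14}
$$

*Proof.* By density we take the channel components $f_{\mathbf n}$ to be Schwartz functions. The one-dimensional Sobolev inequality gives

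$$
\|e^{-\epsilon|X_a-X_b|}f_{\mathbf n}\|^2\le C\|f\|\,\|T^{1/2}f\|. \tag{15}
$$

Consider an overlap $\langle J_{\mathcal B}f_{\mathbf n},A'f_{\mathbf n'}\rangle$, where $A'$ is $Q_{\mathcal B'}$ or $J'_{\mathcal B'}$. It is bounded by the right side of Eq. (13) in two cases.

*Case 1: a block of $\mathcal B$ or $\mathcal B'$ contains two strings.* Apply Eqs. (9) and (15) to that factor, and boundedness to the other.

*Case 2: all blocks are single strings, but the cuts differ.* Some gap $z$ is then a cut for one factor and satisfies $z\le\rho$ for the other. Insert $e^{-\epsilon z}e^{\epsilon z}$. Apply Eqs. (10) and (15) to the former factor and Eq. (9) to the latter.

In both cases the weight $e^{-\epsilon d}$ absorbs the functions $\chi$ in $Q_{\mathcal B'}$.

Only pairs $\mathbf n\ne\mathbf n'$ contribute to $[\hat K,E]$. For these, orthogonality of the channels and Lemma 2(ii) give

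$$
\langle f_{\mathbf n},\hat Kf_{\mathbf n'}\rangle=\sum_{\mathcal B,\mathcal B'}\langle J_{\mathcal B}f_{\mathbf n},Q_{\mathcal B'}f_{\mathbf n'}\rangle .
$$

Single-string blocks with identical cuts would force $\mathbf n=\mathbf n'$. Every term therefore falls under Case 1 or Case 2.

In $\langle G\rangle=\mathrm{Re}\langle Jf,J'f\rangle$, the remaining terms have single-string blocks and identical cuts. For given cuts, the corresponding $J_{\mathcal B}f$ sum to $\phi(u)F(Y)$. Here $\phi$ is a real product of bound-state wave functions, and $F$ is a sum of terms $\prod s_{ab}(v_b-v_a)f$ evaluated at the block centers.

In the matching part of $J'f$, the derivative $-ig\partial_g$ acts on $\phi$ or on an $s_{ab}$. The first possibility gives a purely imaginary overlap with $\phi F$, which does not contribute. For the second, $|g\partial_gs_{ab}|=|k\theta_{ab}(k)|\le C|k|^{1/2}$. This proves Eq. (13).

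Finally, apply Lemma 2(i) to $J'=JG$ and use Eq. (12). Up to errors bounded by the right side of Eq. (14),

$$
\langle\hat Kf,Gf\rangle=\langle Jf,KJ'f\rangle\simeq\langle Jf,J'K_0f\rangle=\langle Gf,K_0f\rangle\simeq\langle Gf,\hat Kf\rangle .
$$

This proves Eq. (14). ∎

### C. Proof of the theorem

The function $f(t)=J^\dagger U(t)\psi$ evolves under $E+T+\kappa(K_0+Z)/t^2$. By Eq. (12), $Z$ has relative bound zero with respect to the oscillator. This Hamiltonian is therefore self-adjoint on the fixed domain of $H_*$, and its propagator preserves that domain [15]. We compute there, treating commutators as quadratic forms, and extend the resulting bounds to states of finite energy by density.

*Step 1: the invariant stays bounded.* Let $y_1=t\langle T\rangle$, $y_2=\langle D_0\rangle$ and $y_3=\langle\hat K\rangle/t$. Equations (1) and (12), together with $i[T,D_0]=2T$, give the exact equations

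$$
\begin{aligned}
t\dot y_1&=y_1-\kappa y_2-\kappa\langle G\rangle-\kappa\langle i[\hat K,E]\rangle,\\
t\dot y_2&=2y_1-2\kappa y_3-(\kappa/t)\langle i[\hat K,G]\rangle,\\
t\dot y_3&=y_2-y_3+\langle G\rangle .
\end{aligned} \tag{16}
$$

Put $\mathcal E_t=\langle I_0(t)\rangle=\langle\mathcal W_t\psi,H_*\mathcal W_t\psi\rangle$. By Eq. (3) and Lemma 3, each inhomogeneous term in Eq. (16) is bounded by $Ct^{-1/4}\mathcal E_t$.

The combination $I=y_1-y_2/2+\kappa y_3$ is conserved by the homogeneous equations. Using also Eq. (12), we find

$$
|\dot I|\le Ct^{-5/4}\mathcal E_t,\qquad |I-\mathcal E_t|\le Ct^{-1}\|f\|\,\|(1+|X|)f\|\le Ct^{-1/2}\mathcal E_t .
$$

For large enough $C_0$, the quantity $I+C_0\|f\|^2$ is comparable to $\mathcal E_t$ uniformly in $t\ge1$. Gronwall's inequality now yields, uniformly in $\psi$,

$$
C^{-1}\mathcal E_1\le\mathcal E_t\le C\mathcal E_1,\qquad |\mathcal E_s-\mathcal E_t|\le Ct^{-1/4}\mathcal E_t\quad(s\ge t). \tag{17}
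$$

*Step 2: convergence and unitarity.* We use Cook's method [15]. The derivative

$$
\frac d{dt}\mathcal W_t\psi=-\frac{i\kappa}{t^2}\,U_0(t)^{-1}Zf(t) \tag{18}
$$

has norm at most $Ct^{-3/2}\mathcal E_1^{1/2}$, by Eqs. (3), (12) and (17). Since $U_0$ conserves $I_0$, the derivative of $\mathcal W_t^{-1}h$ likewise has norm at most $Ct^{-3/2}\langle h,H_*h\rangle^{1/2}$. Both families of unitary operators converge strongly, so their limits are mutually inverse. This proves (a).

*Step 3: no energy is lost in the limit.* Lower semicontinuity gives $\langle f_+,H_*f_+\rangle\le\lim_t\mathcal E_t(\psi)<\infty$. For the reverse inequality, note that $\psi_s=\mathcal W_s^{-1}f_+$ converges to $\psi$ and satisfies $\mathcal E_s(\psi_s)=\langle f_+,H_*f_+\rangle$. Lower semicontinuity and Eq. (17) imply, for large $t$,

$$
\mathcal E_t(\psi)\le\liminf_{s\to\infty}\mathcal E_t(\psi_s)\le(1+Ct^{-1/4})\langle f_+,H_*f_+\rangle .
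$$

The energies thus converge to that of $f_+$. Hence $H_*^{1/2}\mathcal W_t\psi\to H_*^{1/2}f_+$ in norm.

*Step 4: the leading correction.* Integrate Eq. (18) from $t$ to infinity. The bounded operator $Z-L$ contributes $O(1/t)$. For the rest we use

$$
M(s)^{-1}LM(s)=-\sqrt s\sum_{a<b}\theta_{ab}\Big(\frac{v_a-v_b+(X_a-X_b)/2}{\sqrt s}\Big)|X_a-X_b| .
$$

The operators $\theta_{ab}(\cdot)$ are uniformly bounded and converge strongly to $\gamma_{ab}/g$. By Step 3 we may replace $\mathcal W_s\psi$ with $f_+$. The vectors $|X_a-X_b|e^{-iH_*\tau}f_+$ are continuous and periodic in $\tau$, so the strong convergence is uniform on them. This gives Eq. (6).

If $f_+$ has a component with $\ell\ge2$, then $\langle f_+,\Lambda(s)f_+\rangle$ is continuous, positive and periodic in $\ln s$. Taking the inner product of Eq. (6) with $f_+$ shows that the error is at least a constant times $t^{-1/2}$. This proves (b).

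*Step 5: the cloud size.* In the variable $\tau=\ln t$, the homogeneous part of Eq. (16) has eigenvalues $0$ and $\pm is_0$, so its solutions are bounded and periodic. The inhomogeneous terms are $O(e^{-\tau/4})$. By variation of constants, $y$ equals a homogeneous solution up to $O(t^{-1/4})$.

By Step 3, this solution is the one belonging to $U_0(t)f_+$. Equation (7) follows. The statement about the derivative follows from $d\langle K\rangle/dt=y_2+\langle G\rangle$. ∎

### D. Fate of the fully bound state

Let $g<0$. The center of mass factors out of $J$, $U$ and $U_0$, and it moves identically in the two evolutions. The theorem therefore also applies to the relative motion, with $K$ replaced by its relative part $K_{\rm rel}$.

In the relative space, the channel $(N)$ is one-dimensional. Since $\mathcal W$ is unitary, *exactly one relative initial state, up to a factor, remains fully bound*. For every other state of finite energy, Eq. (7) gives $\langle K_{\rm rel}\rangle\ge ct$ at late times, with $c>0$. At strong attraction the trap ground state belongs to the second class.

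**Proposition.** *Start from the ground state of the initial trap. As $g\to-\infty$ at fixed $N$ and $\kappa$, the asymptotic probability of finding more than one cluster is*

$$
P_{\rm break}=\frac{A_N\kappa^2}{g^{12}}\big[1+O(g^{-2})\big],\qquad A_N=4\|S^2K_{\rm rel}\phi\|^2>0. \tag{19}
$$

*Here $\phi$ is the normalized $N$-body bound state at $g=-1$, and $S$ is the reduced resolvent of the relative Hamiltonian at its energy $E_N$. For two atoms, $A_2=429$.*

*Proof.* Rescale lengths and times so that the coupling is $-1$. The trap is unchanged, and the initial time becomes $t_1=g^2$.

The eigenvalue $E_N$ is isolated, and $S$ preserves exponential decay [16]. Let $\bar K=\langle\phi,K_{\rm rel}\phi\rangle$ and $V=\kappa(K_{\rm rel}-\bar K)$. Define $\chi_0=\phi$, $\chi_1=0$ and

$$
\chi_2=-SV\phi,\qquad \chi_3=2iS^2V\phi+\tfrac i3\langle\phi,V\chi_2\rangle\phi,\qquad \chi_4=-S(3i\chi_3+V\chi_2).
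$$

For $2\le j\le4$ these vectors satisfy $(H_{\rm rel}-E_N)\chi_j=-i(j-1)\chi_{j-1}-V\chi_{j-2}$. Consequently,

$$
e^{-iE_Nt+i\kappa\bar K/t}\sum_{j=0}^4t^{-j}\chi_j
$$

solves the Schrödinger equation up to $O(t^{-5})$. By Duhamel's formula it lies within $O(t^{-4})$ of an exact solution $\psi_b(t)$. This solution approaches $\phi$ up to a phase, so it is the state that stays bound.

The vector $\phi+t_1^{-2}\chi_2$ solves the static eigenvalue equation at $t_1$ up to $O(t_1^{-4})$. Because $K_{\rm rel}\ge0$, the min–max principle keeps the second eigenvalue a fixed distance above $E_N$. The ground state is therefore $\phi+t_1^{-2}\chi_2+O(t_1^{-4})$.

Up to a phase, the component of $\psi_b(t_1)$ orthogonal to the ground state is $2it_1^{-3}S^2V\phi+O(t_1^{-4})$. Its squared norm is $P_{\rm break}$, which gives Eq. (19). We have $A_N>0$ because $K_{\rm rel}\phi$ is not a multiple of $\phi$.

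For $N=2$, with $z=x_1-x_2$, we have $K_{\rm rel}=z^2/4$ and $\phi=e^{-|z|/2}/\sqrt2$. The even continuum states are $\pi^{-1/2}\cos(k|z|+\delta_k)$ with $\tan\delta_k=1/(2k)$, and their excitation energy is $k^2+\frac14$. Direct integration gives

$$
|\langle k|K_{\rm rel}|\phi\rangle|^2=\frac{k^2}{2\pi(k^2+\frac14)^5},\qquad A_2=\frac2\pi\int_0^\infty\frac{k^2\,dk}{(k^2+\frac14)^9}=429 .\quad∎
$$

For sufficiently strong attraction, a plateau of the kind found in Ref. [2] is thus transient. The small unbound fraction expands log-periodically and eventually dominates the mean square relative size.

## IV. Conclusion

A finite contact interaction does not permanently destroy the discrete scale invariance of the Efimovian expansion of one-dimensional bosons. For any particle number, the state approaches that of an ideal gas of Bethe strings. Attractive interactions permit several cluster configurations, whose probabilities converge and which all share the scale factor $e^{2\pi/s_0}$. The leading trace of the interaction length is the time-delay term in Eq. (6).

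The estimates hold at fixed $N$ and are not uniform in the particle number. The exponent $1/2$ for the wave function is optimal, whereas we do not claim this for the exponent $1/4$ in Eq. (7). The proof uses the Bethe ansatz to control transitions between channels. It remains open whether the expansion law survives in attractive gases in which collisions can release binding energy even without a trap.
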